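\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathpazo}
\usepackage[colorlinks=true]{hyperref}
\usepackage[scale=0.81,centering]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Cov}{Cov}
\setlist[enumerate]{itemsep=6pt,topsep=6pt}
\setlist[itemize]{itemsep=4pt,topsep=4pt}

\title[Local limit theorems for the critical Ising model]{Local limit theorems for the critical Ising model in dimension three and higher}
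\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local limit theorems, at the scale of a single spin flip, for the block spins of the nearest-neighbour Ising model on $\Z^d$. They hold for every $d\geq 3$, uniformly in $\beta\leq\beta_c$, the critical point included. In dimension three, where the limit laws are unknown, we show that every subsequential scaling limit of the spin field has smooth finite-dimensional densities, and that convergence in law of block spins always implies convergence of their rescaled point probabilities. In dimension four and higher, we obtain a local form of the Gaussianity theorems of Aizenman, Fr\"ohlich and Aizenman--Duminil-Copin, with its first correction term. These results follow from a scale-invariant bound on Fourier transforms, whose proof requires no knowledge of the critical exponents.
\end{abstract}

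\maketitle
\tableofcontents

\section{Introduction}

Consider centred random variables $M_L$ with standard deviations $s_L\to+\infty$, each of which takes its values in a coset of $2\Z$. Suppose that $M_L/s_L$ converges in law to a distribution with a continuous density $p$. The finest local limit theorem that such a sequence can satisfy is
\begin{equation}\label{eq:llt}
\lim_{L\to\infty}\,\sup_m\left|\frac{s_L}{2}\,\proba[M_L=m]-p\!\left(\frac{m}{s_L}\right)\right|=0,
\end{equation}
where $m$ runs over the coset. Convergence in law describes the Fourier transform of $M_L$ at frequencies of order $1/s_L$, whereas \eqref{eq:llt} involves all the frequencies up to $\frac{\pi}{2}$.

Dal Borgo, M\'eliot and Nikeghbali \cite{DMN19} showed how the range of frequencies under control determines the scales at which a local limit theorem holds. Their last example is the magnetisation of the critical Curie--Weiss model on $n$ spins. It has size $n^{3/4}$, and an explicit formula for a Laplace transform lets them treat windows of length down to $n^{1/4}$. The Curie--Weiss model is the mean-field version of the Ising model on $\Z^d$, for which there is no such formula. Our purpose is to prove \eqref{eq:llt} for the lattice model at its critical point, in all dimensions $d\geq 3$.

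\subsection{The Ising model and its block spins}
Throughout the paper, $d\geq3$. The Ising measure on a finite set $\Lambda\subset\Z^d$ gives to $\sigma\in\{\pm1\}^\Lambda$ a probability proportional to $\exp(\beta\sum\sigma_x\sigma_y)$, the sum being over the pairs of nearest neighbours in $\Lambda$. We write $\proba$ for the limit of these measures as $\Lambda\uparrow\Z^d$, and $\av{\cdot}$ for the corresponding expectation. We always assume that $0\leq\beta\leq\beta_c$, where $\beta_c$ is the critical inverse temperature. Then $\proba$ is the unique Gibbs measure (see \cite{ADS15} for $\beta=\beta_c$).

A \emph{field} is a finitely supported function $f:\Z^d\to\R$, and we set
$$\sigma(f)=\sum_x f(x)\,\sigma_x,\qquad\varphi(f)=\av{\E^{\I\sigma(f)}}.$$
By spin-flip symmetry, $\varphi(f)=\varphi(-f)$ is real. A \emph{cube of side $L$} is a translate of $Q_L=\{1,\ldots,L\}^d$. The magnetisation of $Q_L$, its standard deviation and the rescaled spin field are
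$$M_L=\sigma(1_{Q_L}),\qquad s_L=\av{M_L^2}^{1/2},\qquad\Phi_L(g)=\frac{1}{s_L}\sum_x g\!\left(\frac xL\right)\sigma_x,$$
where $g:\R^d\to\R$ is bounded with bounded support. A \emph{block spin} is a sum $\sigma(1_A)$ over a finite set $A$. An integer is \emph{admissible} for it if it has the parity of $|A|$.

At $\beta=\beta_c$, the limit points of $\Phi_L$ are Gaussian if $d\geq5$ \cite{Aiz82,Fro82} and if $d=4$ \cite{AD21}. If $d=3$, the field is expected to converge to a non-Gaussian limit, but neither the convergence nor the order of magnitude of $s_L$ has been established; see \cite{DP25} for bounds on the two-point function.

\subsection{Local limit theorems for spin systems}
Dobrushin and Tirozzi \cite{DT77}, motivated by the equivalence of ensembles, proved that for a Gibbs field the central limit theorem implies the local one when the variance is proportional to the volume; see also \cite{CCT79}. This covers each fixed $\beta<\beta_c$. For the Ising model, their method consists in conditioning on a sublattice, which makes the other spins independent and yields
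\begin{equation}\label{eq:DT}
\left|\av{\E^{\I\xi M_L}}\right|\leq\exp(-c\,\xi^2L^d),\qquad|\xi|\leq\frac\pi2.
\end{equation}
At $\beta_c$, the ratio $s_L/L^{d/2}$ grows at least like a power of $L$, and \eqref{eq:DT} says nothing in the range $1/s_L\ll|\xi|\ll L^{-d/2}$.

Lee--Yang zeros are used to prove central and local limit theorems in \cite{LPRS16}. They cannot by themselves give decay in the missing range, since a uniform variable on $\{-s_L,s_L\}$ has the Lee--Yang property. In the plane, Camia, Garban and Newman \cite{CGN16} proved that the limit of the critical magnetisation has a smooth density. They use crossing estimates for the random-cluster model, which have no known analogue in dimension three. To our knowledge, \eqref{eq:llt} was not known at $\beta_c$ for any $d\geq3$, even along subsequences.

\subsection{Main results and outline of the paper}
Our main estimate, Theorem \ref{thm:main}, implies that
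\begin{equation}\label{eq:decay}
\left|\av{\E^{\I uM_L/s_L}}\right|\leq\exp(1-c\,|u|^\gamma)\qquad\text{for all }L\geq1,\ \beta\leq\beta_c,\ |u|\leq\frac{\pi s_L}{2},
\end{equation}
where $c,\gamma>0$ depend only on $d$. It applies more generally to any field that is roughly constant on one cube, whatever its values elsewhere. It has the following consequences, which hold in particular at $\beta=\beta_c$.
\begin{enumerate}
\item Along any sequence for which $M_L/s_L$ converges in law, the limit has a $\mathcal C^\infty$ density $p$, and \eqref{eq:llt} holds. The same is true for the joint law of finitely many block spins, and conditioning the field on their exact values commutes with the scaling limit (Theorem \ref{thm:llt}).
\item The finite-dimensional marginals of every subsequential scaling limit of the spin field have $\mathcal C^\infty$ densities (Theorem \ref{thm:field}).
\item The limit densities of $M_L/s_L$ are positive everywhere. Hence $\proba[M_L=m]\asymp1/s_L$ for all large $L$ and all admissible $m=O(s_L)$ (Theorem \ref{thm:positive} and Corollary \ref{cor:twosided}).
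\item The difference between $\frac{s_L}{2}\proba[M_L=m]$ and the Gaussian density is given to first order by the fourth cumulant (Theorem \ref{thm:gauss}). At $\beta_c$, it is $O((\log L)^{-c})$ if $d=4$ and $O(L^{4-d})$ if $d\geq5$.
\end{enumerate}
We do not prove convergence in law in dimension three, which is why the first two statements involve subsequences. We also work only with the infinite-volume measure, and not with finite boxes or tori.

The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec:linear} lists the known inequalities that we use, and derives two variance estimates and a concentration inequality.
\item Section \ref{sec:local} contains the main new tool. If $|\varphi(f)|$ is not very small, then the same is true for a field made of thin slices of $f$ and of their mirror images. This comes from a general inequality for reversible Markov chains.
\item In Section \ref{sec:main}, we apply this tool once in each coordinate direction. It confines the field to a long thin rod, along which the correlations are weak enough for concentration to apply. This proves the main estimate, from which we deduce the local limit theorems.
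\item Section \ref{sec:cube} deals with the magnetisation of a cube: positivity of the densities, and the Gaussian case.
\end{itemize}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. We write $|x|$ for the sup norm and $e_1,\ldots,e_d$ for the canonical basis.

\section{Linear statistics of the spins}\label{sec:linear}
This section gathers the estimates on the variables $\sigma(f)$ that enter the proof of Theorem \ref{thm:main}. We set
$$G(x)=\av{\sigma_0\sigma_x},\qquad\chi_n=\sum_{|x|\leq n}G(x),\qquad\eps(t)=1-\cos t.$$

\subsection{Correlation inequalities}
We rely on the following published results.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I:fkg} \emph{Griffiths and FKG inequalities} \cite[Chapter 3]{FV17}. The expectation of a product of spins is non-negative, and non-decreasing in $\beta$ and in $\Lambda$. In particular, $\proba$ is invariant under the symmetries of $\Z^d$ and left-continuous in $\beta$. Increasing local functions are positively correlated. The conditional expectation of such a function given finitely many spins is an increasing function of these spins.
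\item\label{I:gauss} \emph{Gaussian inequality} \cite{New75}. For every field $f$ and every $k\geq1$,
$$\av{\sigma(f)^{2k}}\leq\av{\sigma(|f|)^{2k}}\leq(2k-1)!!\,\av{\sigma(|f|)^2}^k.$$
Therefore $\av{\E^{\sigma(f)}}\leq\exp(\frac12\av{\sigma(|f|)^2})$.
\item\label{I:mms} \emph{Messager--Miracle-Sol\'e inequality} \cite{MM77}, \cite[Section 5]{AD21}. If $|x|\geq d\,|y|$, then $G(x)\leq G(y)$.
\item\label{I:ir} \emph{Sliding-scale infrared bound} \cite[Theorem 5.6]{AD21}. If $1\leq n\leq L$, then $\chi_L/L^2\leq C\chi_n/n^2$. (The constant is stated there as $C/\beta$. For $\beta\leq\beta_c/2$ the bound is trivial, because $1\leq\chi_n\leq\chi_L\leq C$.)
\item\label{I:spec} \emph{Spectral monotonicity} \cite[Proposition 5.4]{AD21}. For $\beta<\beta_c$, the function $G$ is summable \cite{ABF87}. Its Fourier transform $\widehat G(\theta)\geq0$, $\theta\in[-\pi,\pi]^d$, is non-increasing in each $|\theta_j|$, and $\eps(\theta_j)\,\widehat G(\theta)$ is non-decreasing in $|\theta_j|$. Indeed, as a function of $\theta_j$, $\widehat G$ is a positive mixture of the kernels $((1-\lambda)^2+2\lambda\,\eps(\theta_j))^{-1}$ with $0\leq\lambda<1$.
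\end{enumerate}
Since $G\geq0$, the variance of $\sigma(f)$ is a non-decreasing function of the field $f\geq0$. We use this fact, and the triangle inequality in $\mathrm L^2$, without further mention.

\subsection{Variance estimates}
A \emph{rod} of $k$ cubes of side $n$ is a translate of $\bigcup_{l=0}^{k-1}(Q_n+lne_j)$, for some direction $j$.

\begin{lemma}\label{lem:rod}
If $1\leq n\leq L$, then
\begin{equation}\label{eq:growth}
n^{d/2}\leq s_n\leq s_L\leq\lceil L/n\rceil^d\,s_n\qquad\text{and}\qquad s_L\leq C\,(L/n)^{(d+2)/2}\,s_n.
\end{equation}
For $l\geq1$, the covariance of the block spins of $Q_n$ and $Q_n+lne_j$ is at most $Cs_n^2/l$. The block spin of a rod of $k$ cubes of side $n$ has variance at most $Ck^{3/2}s_n^2$.
\end{lemma}

\begin{proof}
The first chain of inequalities is immediate. We have $s_n^2\leq n^d\chi_n\leq s_{3n}^2\leq9^ds_n^2$, so $s_n^2\asymp n^d\chi_n$, and the last inequality of \eqref{eq:growth} follows from \ref{I:ir}. If $|x|\geq dn$ and $\ell=\lfloor|x|/d\rfloor$, then by \ref{I:mms} and \ref{I:ir},
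\begin{equation}\label{eq:pointwise}
G(x)\leq\frac{\chi_\ell}{\ell^d}\leq C\,\frac{\chi_n}{n^2}\,|x|^{2-d}.
\end{equation}
For $l>d$, the covariance is therefore at most $Cl^{2-d}n^d\chi_n\leq Cs_n^2/l$. For $l\leq d$, it is at most $s_n^2$. Summing over the pairs of cubes of a rod gives the bound $Ck(1+\log k)s_n^2$.
\end{proof}

The next lemma says that the fluctuations of a block spin cannot be cancelled by any linear statistic of the spins outside the block.

\begin{lemma}\label{lem:screen}
If a field $g$ satisfies $g\geq1$ on a cube of side $n$, then $\av{\sigma(g)^2}\geq c\,s_n^2$.
\end{lemma}

\begin{proof}
We may assume that the cube is $Q_n$ and, by left-continuity, that $\beta<\beta_c$. Integrals are taken with respect to the normalised Lebesgue measure on $[-\pi,\pi]^d$. Let $D=|\widehat{1_{Q_n}}|^2$, so that $\int D=n^d$ and $\int\widehat GD=s_n^2$. Let $k\geq1$ and $\omega=\frac1{kn}$. If $|\theta_j|\leq\omega$, then $|\sum_{l=0}^{k-1}\E^{\I ln\theta_j}|\geq\frac k2$. The bound of Lemma \ref{lem:rod} for a rod in the direction $j$ thus gives
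$$\int_{\{|\theta_j|\leq\omega\}}\widehat GD\leq Ck^{-1/2}s_n^2.$$
We fix $k=k(d)$ such that the right-hand side is at most $s_n^2/(2d)$. By the first monotonicity property in \ref{I:spec},
$$\frac{s_n^2}{2}\leq\int_{\{\min_j|\theta_j|>\omega\}}\widehat GD\leq n^d\,\widehat G(\omega,\ldots,\omega).$$
We now change the coordinates one at a time and use both monotonicity properties. As $\eps(\omega)\geq c/n^2$, we obtain for every $\theta$
$$\widehat G(\theta)\geq\widehat G(\omega,\ldots,\omega)\prod_{j=1}^d\min\left(1,\frac{\eps(\omega)}{\eps(\theta_j)}\right)\geq\frac{c\,s_n^2}{n^d}\prod_{j=1}^d\frac{1}{1+n^2\eps(\theta_j)}.$$
Let $b(x)=\prod_jb_1(x_j)$, where $b_1(t)=\frac1n\min(t,n+1-t)$ for $1\leq t\leq n$, and $b_1(t)=0$ otherwise. Then $\sum_tb_1(t)\geq\frac n4$, $\sum_tb_1(t)^2\leq n$ and $\sum_t(b_1(t+1)-b_1(t))^2\leq\frac2n$. By Parseval's formula, $\int|\widehat b|^2\prod_j(1+n^2\eps(\theta_j))\leq(2n)^d$. The Cauchy--Schwarz inequality concludes the proof:
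\begin{equation*}
\left(\frac n4\right)^{2d}\leq\Big(\sum_xg(x)b(x)\Big)^2\leq\int\widehat G\,|\widehat g|^2\,\int\frac{|\widehat b|^2}{\widehat G}\leq\av{\sigma(g)^2}\,\frac{Cn^{2d}}{s_n^2}.\qedhere
\end{equation*}
\end{proof}

\subsection{A concentration inequality}
In an FKG system, the covariances of Lipschitz functions are dominated by those of linear functions; this observation is due to Newman \cite{New80}. We apply the same idea to martingale increments. For related uses of martingales and monotone couplings, see \cite{CCKR07}.

\begin{lemma}\label{lem:conc}
Let $a\geq0$ be a non-zero field, and let $H$ be a real function of the spins in the support of $a$. Assume that flipping $\sigma_x$ changes $H$ by at most $2a(x)$, for every $x$. Then, for all $\lambda>0$,
$$\proba\left[|H-\av H|\geq\lambda\av{\sigma(a)^2}^{1/2}\right]\leq C\exp(-c\lambda^{2/3}).$$
\end{lemma}

\begin{proof}
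Reveal the spins of the support of $a$ one by one. Let $\mathcal F$ be generated by the spins revealed before $\sigma_x$. When $\sigma_x$ is revealed, the conditional expectation of a function $F$ changes by
$$\frac{\sigma_x-\esper[\sigma_x\,|\,\mathcal F]}{2}\,\nabla F,\qquad\text{where }\nabla F=\esper[F\,|\,\mathcal F,\sigma_x=1]-\esper[F\,|\,\mathcal F,\sigma_x=-1].$$
The two functions $\sigma(a)\pm H$ are increasing, so $|\nabla H|\leq\nabla\sigma(a)$ by \ref{I:fkg}. Thus, each increment of the Doob martingale of $H-\av H$ is bounded in absolute value by the corresponding increment for $\sigma(a)$. Under this condition, Burkholder's inequality \cite{Bur84} states that $\|H-\av H\|_{r}\leq(r-1)\,\|\sigma(a)\|_r$ for all $r\geq2$. If $r$ is an even integer, this is at most $r^{3/2}\|\sigma(a)\|_2$ by \ref{I:gauss}. We apply Markov's inequality with $r$ the largest even integer not exceeding $(\lambda/\E)^{2/3}$. For bounded $\lambda$ there is nothing to prove.
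\end{proof}

\section{Reversible Markov chains and localisation of fields}\label{sec:local}
On a torus, the chessboard estimate of \cite{FILS78} bounds the Fourier transform of the magnetisation by that of a staggered field. Here we prove a substitute for this bound in infinite volume. It applies to arbitrary fields, and the staggered field that it produces is supported in a short window.

\subsection{An inequality for additive functionals}
Let $(S_t)_{t\in\Z}$ be a stationary reversible Markov chain on a finite set. Its transition operator $P$ is a self-adjoint contraction of the $\mathrm L^2$ space of the invariant law. Intervals are intervals of integers, and their length is their cardinality.

\begin{proposition}\label{prop:chain}
Let $(f_t)_{t\in\Z}$ be real functions on the state space, finitely many of which are non-zero. Assume that
$$\Big|\esper\Big[\exp\Big(\I\sum_tf_t(S_t)\Big)\Big]\Big|\geq\E^{-N}$$
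for some $N\geq1$. Let $q,n\geq1$ be integers, and let $I$ be an interval of length at least $900Nqn$. Then $I$ contains $q$ consecutive intervals $I_l=(c_l-2n,c_l+2n]$, and there are integers $\ell_l\in[n,2n)$, such that the variables
$$Y_l=\sum_{u=1}^{\ell_l}\big(f_{c_l+u}(S_{c_l+u})-f_{c_l+u}(S_{c_l-u})\big)$$
satisfy $\esper\big[\prod_{l=1}^q\cos^2(Y_l/2)\big]\geq\frac12\,\E^{-2N}$.
\end{proposition}

\begin{proof}
Define functions $\psi_t$ on the state space and numbers $a_t$ by
$$\psi_t(S_t)=\esper\Big[\exp\Big(\I\sum_{u\geq t}f_u(S_u)\Big)\,\Big|\,S_t\Big],\qquad a_t=\|\psi_t\|_2^2.$$
We have $|\psi_t|\leq1$ and $\psi_{t-1}=\E^{\I f_{t-1}}P\psi_t$, so
\begin{equation}\label{eq:loss}
a_t-a_{t-1}=(\psi_t,(1-P^2)\psi_t)\geq0.
\end{equation}
For $t$ sufficiently negative, $a_t\geq|\esper[\psi_t(S_t)]|^2\geq\E^{-2N}$. Hence $\E^{-2N}\leq a_t\leq1$ for all $t$.
\medskip

\noindent\emph{Choice of the intervals.} The interval $I$ contains $\lceil2N/\log1.01\rceil\leq225N$ consecutive intervals of length $4qn$. One of them, say $(r,r+4qn]$, satisfies $a_{r+4qn}\leq1.01\,a_r$. We set $c_l=r+(4l-2)n$ and $\delta_l=a_{c_l+2n}-a_{c_l}$, so that
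\begin{equation}\label{eq:sumdelta}
\sum_{l=1}^q\delta_l\leq\frac{a_r}{100}.
\end{equation}
We choose $t_l\in(c_l+n,c_l+2n]$ such that $a_{t_l}-a_{t_l-1}\leq\delta_l/n$, and we set $\ell_l=t_l-c_l-1$.
\medskip

\noindent\emph{One interval.} Fix $l$, and write $c,t,\ell,\delta,Y$ without the index. Let
$$W_\pm=\exp\Big(\I\sum_{u=1}^{\ell}f_{c+u}(S_{c\pm u})\Big),\qquad V_+=\psi_t(S_t),\qquad V_-=\psi_t(S_{2c-t}).$$
By reversibility, $W_+V_+$ and $W_-V_-$ are independent and identically distributed given $S_c$. Their conditional mean is $(P\psi_{c+1})(S_c)$, whose squared norm is $a_c$. Therefore,
$$\esper\big[|W_+V_+-W_-V_-|^2\big]=2(a_t-a_c)\leq2\delta.$$
Since $1-\lambda^{2k}\leq k(1-\lambda^2)$ on $[-1,1]$, the spectral theorem and \eqref{eq:loss} give
$$\esper\big[|V_+-V_-|^2\big]=2\,(\psi_t,(1-P^{2(t-c)})\psi_t)\leq2(t-c)(a_t-a_{t-1})\leq4\delta.$$
Now $(W_+-W_-)V_+=(W_+V_+-W_-V_-)+W_-(V_--V_+)$, and $|W_+-W_-|^2=4\sin^2(Y/2)$. It follows that
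\begin{equation}\label{eq:oneinterval}
\esper\big[\sin^2(Y_l/2)\,|\psi_{t_l}(S_{t_l})|^2\big]\leq3\delta_l.
\end{equation}

\noindent\emph{A common weight.} The process $Z_t=\exp(\I\sum_{r\leq u<t}f_u(S_u))\,\psi_t(S_t)$, $t\geq r$, is a martingale with $\esper[|Z_t|^2]=a_t$. Let
$$w=\min_{r\leq t\leq r+4qn}|\psi_t(S_t)|=\min_{r\leq t\leq r+4qn}|Z_t|\ \in[0,1].$$
We have $|Z_r|\leq w+\max_t|Z_t-Z_r|$, so by Doob's inequality,
$$\|w\|_2\geq\sqrt{a_r}-2\sqrt{a_{r+4qn}-a_r}\geq0.8\sqrt{a_r}.$$
With \eqref{eq:sumdelta} and \eqref{eq:oneinterval}, we conclude that
\begin{equation*}
\esper\Big[\prod_l\cos^2(Y_l/2)\Big]\geq\esper\Big[w^2\Big(1-\sum_l\sin^2(Y_l/2)\Big)\Big]\geq(0.64-0.03)\,a_r\geq\frac{\E^{-2N}}{2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Application to the Ising model}
The Ising model can be read as a reversible Markov chain in any of the $d$ coordinate directions.

\begin{corollary}\label{cor:local}
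Let $f$ be a field with $|\varphi(f)|\geq\E^{-N}$, where $N\geq1$. Fix a direction $j$, integers $q,n\geq1$, and an interval $I$ of length at least $1000Nqn$. There are consecutive intervals $I_1,\ldots,I_q\subset I$ of length $4n$, intervals $J_l\subset I_l$ of length $n$, and fields $g_1,\ldots,g_q$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} The field $g_l$ vanishes outside $\{x_j\in I_l\}$, and is equal to $f$ on $\{x_j\in J_l\}$. On each line parallel to $e_j$, the maximum of $|g_l|$ is at most the maximum of $|f|$ over the points of this line with $x_j\in I$.
\item\label{b} One has $\av{\prod_{l=1}^q\cos^2(\sigma(g_l)/2)}\geq\E^{-3N}$.
\item\label{c} If $q\geq6N$, then $\varphi(\sum_l\eta_lg_l)\geq\E^{-4N}$ for some non-zero vector $\eta\in\{-1,0,1\}^q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $j=1$ and write $x=(t,y)$. Let $\proba_R$ be the limit as $T\to\infty$ of the Ising measures on $[-T,T]\times[-R,R]^{d-1}$. The transfer matrix is symmetric with positive entries. By the Perron--Frobenius theorem, the slices $S_t=(\sigma_{(t,y)})_y$ form a stationary reversible Markov chain under $\proba_R$. By \ref{I:fkg}, $\proba_R\to\proba$ as $R\to\infty$. For large $R$, we can thus apply Proposition \ref{prop:chain} to $f_t(S_t)=\sum_yf(t,y)\,\sigma_{(t,y)}$, with $N+\frac1{10}$ in place of $N$. Then $Y_l=\sigma(g_l)$, where
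$$g_l(c_l\pm u,y)=\pm f(c_l+u,y)\quad\text{for }1\leq u\leq\ell_l,$$
and $g_l=0$ elsewhere. These fields satisfy \ref{a} with $J_l=(c_l,c_l+n]$. There are finitely many possible families $(c_l,\ell_l)_{l\leq q}$, so one of them occurs for infinitely many $R$. Passing to the limit gives \ref{b}, because $\frac12\E^{-2N-1/5}\geq\E^{-3N}$.

Since $\cos^2(y/2)=\frac12+\frac14\E^{\I y}+\frac14\E^{-\I y}$, the left-hand side of \ref{b} is a convex combination of the numbers $\varphi(\sum_l\eta_lg_l)$, in which $\eta=0$ has weight $2^{-q}$. If $q\geq6N$, then $\E^{-3N}-2^{-q}\geq\E^{-4N}$, and \ref{c} follows.
\end{proof}

\section{Decay of Fourier transforms and local limit theorems}\label{sec:main}
We prove the main estimate in Section \ref{subsec:main}. We then apply it to block spins in Section \ref{subsec:block}, and to continuous test functions in Section \ref{subsec:field}.

\subsection{The main estimate}\label{subsec:main}
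From now on, $\gamma=1/(12d^2+7d)$.

\begin{theorem}\label{thm:main}
Let $d\geq3$. There exists $c=c(d)>0$ with the following property. Let $0\leq\beta\leq\beta_c$, $L\geq1$ and $0<\xi\leq1$. If $f$ is a field such that $\xi\leq f\leq2\xi$ on some cube of side $L$, then
$$\left|\av{\E^{\I\sigma(f)}}\right|\leq\exp\big(1-c\,(\xi s_L)^\gamma\big).$$
\end{theorem}

Three remarks are in order. First, the decay starts as soon as $\xi s_L$ exceeds a constant, with no loss that grows with $L$; this is what \eqref{eq:llt} requires. Secondly, nothing is assumed on $f$ outside the cube, and this will give the multi-dimensional statements. Thirdly, we have not tried to optimise $\gamma$, as any positive exponent is enough for what follows. The bound \eqref{eq:decay} is the case $f=\frac{|u|}{s_L}1_{Q_L}$, $\xi=\frac{|u|}{2s_L}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the cube is $Q_L$ and that $\varphi(f)\neq0$. Let $N$ be the smallest positive integer such that $|\varphi(f)|\geq\E^{-N}$. Since $|\varphi(f)|\leq\E^{1-N}$, it suffices to prove that
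\begin{equation}\label{eq:goal}
\xi s_L\leq CN^{1/\gamma}.
\end{equation}
We set
$$N'=4^dN,\qquad q=6N',\qquad\delta=c_0\,q^{-2d},$$
where $c_0=c_0(d)\in(0,1)$ will be fixed in Step 3.
\medskip

\noindent\emph{Step 1: choice of the scale.} Suppose first that $\xi>\delta$. We then use the argument behind \eqref{eq:DT}. One of the two parity classes of $\Z^d$ contains at least half of $Q_L$. Given the other class, its spins are independent, with means $\mu_x$ such that $|\mu_x|\leq\tanh(2d\beta_c)$. The conditional expectation of $\E^{\I f(x)\sigma_x}$ has squared modulus $1-(1-\mu_x^2)\sin^2f(x)$, which is at most $1-c\xi^2$ for $x\in Q_L$. Hence $\xi^2L^d\leq CN$, and $\xi s_L\leq\xi L^d\leq CN/\delta\leq CN^{2d+1}$. This proves \eqref{eq:goal} in this case.

Suppose now that $\xi\leq\delta$. As $s_1=1$ and $s_n\to\infty$, there is a largest integer $n$ such that $\xi s_n\leq\delta$. By \eqref{eq:growth}, $s_{n+1}\leq2^ds_n$, so
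\begin{equation}\label{eq:scale}
2^{-d}\delta\leq\xi s_n\leq\delta.
\end{equation}
Let $k=\lfloor L/(1000N'n)\rfloor$. By \eqref{eq:growth} again, $\xi s_L\leq(1000N'(k+1))^d$. Thus, \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goalk}
k\leq CN^{12d+6}.
\end{equation}
In proving this we may assume that $k\geq q$, so that $L\geq1000N'qn$.
\medskip

\noindent\emph{Step 2: localisation.} We construct fields $h_0=f,h_1,\ldots,h_{d-1}$ with $|\varphi(h_j)|\geq\exp(-4^jN)$, together with cubes $U_j'\subset U_j\subset\Z^j$ of sides $n$ and $4qn$, such that:
\begin{itemize}
\item $|h_j|\leq2\xi$ on $U_j\times[1,L]^{d-j}$;
\item $h_j=0$ on $(\Z^j\setminus U_j)\times[1,L]^{d-j}$;
\item $h_j\geq\xi$ on $U_j'\times[1,L]^{d-j}$.
\end{itemize}
For $j=0$, these are the assumptions on $f$. Given $h_{j-1}$, we apply Corollary \ref{cor:local} to it in the direction $j$, with $I=[1,L]$ and with the parameters $4^{j-1}N$, $q$ and $n$. Let $\eta$ be the vector given by \ref{c}. Replacing $\eta$ by $-\eta$ if necessary, we can assume that $\eta_{l_0}=1$ for some $l_0$. By \ref{a}, the required properties hold for
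$$h_j=\sum_{l=1}^q\eta_lg_l,\qquad U_j=U_{j-1}\times(I_1\cup\cdots\cup I_q),\qquad U_j'=U_{j-1}'\times J_{l_0}.$$

We apply Corollary \ref{cor:local} a last time, to $h_{d-1}$ in the direction $d$, with $I=[1,L]$ and with the parameters $N'$, $k$ and $n$. This yields consecutive intervals $I_1,\ldots,I_k$ of length $4n$, and fields $g_1,\ldots,g_k$. The field $g_l$ is supported in the box $B_l=U_{d-1}\times I_l$ and satisfies $|g_l|\leq2\xi$. It is at least $\xi$ on the cube $U_{d-1}'\times J_l$, of side $n$. Since $\cos^2y\leq\exp(-\sin^2y)$, property \ref{b} gives
\begin{equation}\label{eq:lower}
\av{\E^{-H}}\geq\E^{-3N'},\qquad\text{where }H=\sum_{l=1}^k\sin^2\left(\frac{\sigma(g_l)}{2}\right).
\end{equation}

\noindent\emph{Step 3: the mean of $H$.} By Lemma \ref{lem:screen} and \eqref{eq:scale}, $\av{\sigma(g_l)^2}\geq c\delta^2$. The box $B_l$ is a union of at most $(4q)^d$ cubes of side $n$, so $\av{\sigma(|g_l|)^2}\leq Cq^{2d}\delta^2$. Hence, by \ref{I:gauss},
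$$\av{\sigma(g_l)^4}\leq Cq^{4d}\delta^4=Cc_0^2\,\delta^2.$$
The constants $c$ and $C$ in these bounds do not depend on $c_0$. Since $\sin^2(y/2)\geq\frac{y^2}4-\frac{y^4}{48}$, we can fix $c_0$ so small that
\begin{equation}\label{eq:mean}
\av H\geq c\,\delta^2k.
\end{equation}

\noindent\emph{Step 4: concentration of $H$.} The boxes $B_l$ are disjoint, and $y\mapsto\sin^2(y/2)$ is $\frac12$-Lipschitz. Therefore, Lemma \ref{lem:conc} applies to $H$ with $a=\xi\,1_B$, where $B=B_1\cup\cdots\cup B_k$. The set $B$ is a union of $(4q)^{d-1}$ rods of $4k$ cubes of side $n$. By Lemma \ref{lem:rod} and \eqref{eq:scale},
$$\av{\sigma(a)^2}^{1/2}\leq C\,q^d\,k^{3/4}\,\delta.$$
We split the expectation in \eqref{eq:lower} according to whether $H\geq\frac12\av H$ or not. Using \eqref{eq:mean}, we get
$$\E^{-3N'}\leq\exp(-c\,\delta^2k)+C\exp\left(-c\,\big(\delta\,q^{-d}\,k^{1/4}\big)^{2/3}\right).$$
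One of the two terms on the right-hand side is at least $\frac12\E^{-3N'}$. If it is the first one, then $k\leq CN^{4d+1}$. If it is the second one, then $k^{1/4}\leq CN^{3d+3/2}$. In both cases \eqref{eq:goalk} holds.
\end{proof}

\subsection{Local limit theorems for block spins}\label{subsec:block}
In the limit theorems below, $L$ runs over an arbitrary sequence of integers going to infinity, and $\beta=\beta_L\in[0,\beta_c]$ may depend on $L$. By \eqref{eq:growth}, the variables $\Phi_L(g)$ have bounded variances. The assumptions of convergence in law that we make can therefore always be met by extracting a subsequence.

\begin{theorem}\label{thm:llt}
Let $A_1,\ldots,A_r$ be disjoint bounded subsets of $\R^d$ with non-empty interiors. Let $\mathbf M_L\in\Z^r$ be the vector of the block spins of the sets $LA_j\cap\Z^d$. Assume that $\mathbf M_L/s_L$ converges in law to a random vector $\mathbf X$.
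\begin{enumerate}
\item The law of $\mathbf X$ has a $\mathcal C^\infty$ density $p$, and
$$\lim_{L\to\infty}\,\sup_{\mathbf m}\left|\left(\frac{s_L}{2}\right)^r\proba[\mathbf M_L=\mathbf m]-p\!\left(\frac{\mathbf m}{s_L}\right)\right|=0,$$
where $\mathbf m$ runs over the vectors with admissible coordinates.
\item Let $\mathbf Y_L=(\Phi_L(g_1),\ldots,\Phi_L(g_k))$, the $g_i$ being bounded with bounded support, and assume that $(\mathbf M_L/s_L,\mathbf Y_L)$ converges in law to $(\mathbf X,\mathbf Y)$. There is a version $(\nu_{\mathbf x})$ of the conditional law of $\mathbf Y$ given $\mathbf X=\mathbf x$ with the following property. If $\mathbf m_L$ is admissible, $\mathbf m_L/s_L\to\mathbf x$ and $p(\mathbf x)>0$, then the law of $\mathbf Y_L$ given $\mathbf M_L=\mathbf m_L$ converges weakly to $\nu_{\mathbf x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the two parts together; the first one only uses $v=0$. For $u\in\R^r$ and $v\in\R^k$, let $f$ be the field such that $\sigma(f)=u\cdot\mathbf M_L/s_L+v\cdot\mathbf Y_L$, and set $\varphi_L(u,v)=\varphi(f)$. If $\mathbf m$ is admissible, then
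\begin{equation}\label{eq:inversion}
\left(\frac{s_L}2\right)^r\av{\E^{\I v\cdot\mathbf Y_L}\,1_{\mathbf M_L=\mathbf m}}=\frac1{(2\pi)^r}\int_{|u|\leq\pi s_L/2}\E^{-\I u\cdot\mathbf m/s_L}\,\varphi_L(u,v)\,du.
\end{equation}
Let $K=\|\sum_iv_ig_i\|_\infty$, suppose that $5K<|u|\leq\pi s_L/2$, and choose $j$ with $|u_j|=|u|$. On $LA_j\cap\Z^d$, one of the fields $\pm f$ lies between $0.8\,|u|/s_L$ and $1.2\,|u|/s_L$. It thus lies in $[\xi,2\xi]$ with $\xi=0.6\,|u|/s_L\leq1$. For some $\rho>0$ and all large $L$, each set $LA_j\cap\Z^d$ contains a cube of side $\lceil\rho L\rceil$, and $s_{\lceil\rho L\rceil}/s_L$ is bounded from below by \eqref{eq:growth}. Theorem \ref{thm:main} therefore gives
$$|\varphi_L(u,v)|\leq C'\exp(-c'|u|^\gamma)\qquad\text{for all }|u|\leq\frac{\pi s_L}{2},$$
with constants that are uniform in large $L$ and in bounded $v$. The characteristic function $\varphi_\infty(u,v)$ of $(\mathbf X,\mathbf Y)$ satisfies the same bound for all $u\in\R^r$. Hence,
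$$p(\mathbf x,v)=\frac1{(2\pi)^r}\int_{\R^r}\E^{-\I u\cdot\mathbf x}\,\varphi_\infty(u,v)\,du$$
is $\mathcal C^\infty$ in $\mathbf x$ and continuous in $v$, and it is the density of the complex measure $\esper[\E^{\I v\cdot\mathbf Y};\mathbf X\in d\mathbf x]$. By dominated convergence, the right-hand side of \eqref{eq:inversion} is $p(\mathbf m/s_L,v)+o(1)$, uniformly in $\mathbf m$. This proves the first part, with $p=p(\cdot,0)$.

In the setting of the second part, the conditional characteristic function of $\mathbf Y_L$ converges to $p(\mathbf x,v)/p(\mathbf x)$. By L\'evy's continuity theorem, the conditional laws converge to a law $\nu_{\mathbf x}$ with this characteristic function. The description of $p(\cdot,v)$ as a density shows that $(\nu_{\mathbf x})$ is a version of the conditional law of $\mathbf Y$ given $\mathbf X$.
\end{proof}

\subsection{Scaling limits of the spin field}\label{subsec:field}
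For a continuous test function, the variable $\Phi_L(g)$ need not be lattice-valued. The local limit theorem then takes the form studied in \cite{DMN19}.

\begin{theorem}\label{thm:field}
Let $g_1,\ldots,g_r$ be linearly independent continuous functions on $\R^d$ with compact support. If $(\Phi_L(g_1),\ldots,\Phi_L(g_r))$ converges in law, then the limit has a $\mathcal C^\infty$ density $p$.

Suppose moreover that $r=1$. Let $a_L\to+\infty$ with $a_L=O(s_L)$. Then, for every $x\in\R$ and every bounded Borel set $B\subset\R$ whose boundary has measure zero,
$$\lim_{L\to\infty}a_L\,\proba\left[\Phi_L(g_1)-x\in\frac{B}{a_L}\right]=p(x)\,\mathrm{Leb}(B).$$
\end{theorem}

\begin{proof}
For $u\in\R^r\setminus\{0\}$, let $g_u=\sum_ju_jg_j$. By linear independence, $\|g_u\|_\infty\asymp|u|$, and the functions $g_u/\|g_u\|_\infty$ are uniformly equicontinuous. So there is a cube of $\R^d$, with side independent of $u$, on which one of the functions $\pm g_u$ lies between $\frac12\|g_u\|_\infty$ and $\|g_u\|_\infty$. For fixed $u$ and large $L$, we apply Theorem \ref{thm:main} with $\xi=\|g_u\|_\infty/(2s_L)$. The limiting characteristic function is thus at most $\exp(1-c'|u|^\gamma)$ in absolute value, with $c'>0$ independent of $u$. This gives the first assertion.

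For the second one, we use the following approximation result \cite[Section 2.1]{DMN19}. The indicator $1_B$ lies between two integrable functions whose Fourier transforms have compact support, and whose integrals are as close as we wish. It is therefore enough to show that, for such a function $F$, the quantity
$$a_L\av{F\big(a_L(\Phi_L(g_1)-x)\big)}=\frac1{2\pi}\int_\R\widehat F\!\left(\frac u{a_L}\right)\E^{\I ux}\av{\E^{-\I u\Phi_L(g_1)}}du$$
converges to $\widehat F(0)\,p(x)$. The integrand vanishes unless $|u|\leq Ks_L$, for some constant $K$. Choose $0<\rho\leq\min(\frac1K,\frac12\|g_1\|_\infty)$. By continuity, $|g_1|$ takes the value $\frac32\rho$, so one of the functions $\pm g_1$ lies in $[\rho,2\rho]$ on some cube of $\R^d$. Theorem \ref{thm:main} with $\xi=\rho|u|/s_L\leq1$ bounds the integrand by $C'\exp(-c'|u|^\gamma)$. We conclude by dominated convergence.
\end{proof}

\section{The magnetisation of a cube}\label{sec:cube}
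We now specialise to $X_L=M_L/s_L$, which corresponds to $r=1$ and $A_1=(0,1]^d$ in Theorem \ref{thm:llt}. In this case we can obtain statements that involve no subsequence.

\subsection{Positivity of the densities}
In order to turn \eqref{eq:llt} into an asymptotic equivalent of $\proba[M_L=m]$, one needs to know that $p$ does not vanish.

\begin{theorem}\label{thm:positive}
If $X_L$ converges in law to $X$, then the smooth density $p$ of $X$ is positive on $\R$.
\end{theorem}

The idea is to slide the cube along an axis. Its magnetisation varies almost continuously and crosses every level, so it has to spend some time near each of them.

\begin{proof}
We first show that $X$ is unbounded. Fix $k\geq1$, and let $n=\lfloor L/k\rfloor$. The cube $Q_L$ contains $k^d$ disjoint cubes of side $n$. By the FKG inequality,
$$\av{\E^{M_L/s_n}}\geq\av{\cosh(M_n/s_n)}^{k^d}\geq(3/2)^{k^d}.$$
By \eqref{eq:growth}, $s_L/s_n\leq Ck^{(d+2)/2}$. The Laplace transform of $X_L$ increases on $\R_+$, and it converges to that of $X$ by \ref{I:gauss}. Hence, $\esper[\exp(Ck^{(d+2)/2}X)]\geq(3/2)^{k^d}$ for all $k$. As $\frac{d+2}2<d$, the symmetric variable $X$ is unbounded in both directions.

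Fix $a\in\R$, and set $X_L(t)=\sigma(1_{Q_L+te_1})/s_L$ for $t\in\Z$. Let $F_+$ and $F_-$ be $1$-Lipschitz functions such that
$$1_{[a+2,\infty)}\leq F_+\leq1_{(a+1,\infty)},\qquad1_{(-\infty,a-2]}\leq F_-\leq1_{(-\infty,a-1)}.$$
Let $T\geq1$ be an integer, $V=X_L(0)$ and $V'=X_L(TL)$. We apply the FKG inequality to the pair $V+F_+(V)$, $V'+F_-(V')$, then to the pair $V-F_+(V)$, $V'-F_-(V')$, and we add the results. With Lemma \ref{lem:rod}, this gives
$$\Cov(F_+(V),F_-(V'))\geq-\Cov(V,V')\geq-\frac CT.$$
Since $\esper[F_\pm(X)]>0$, we can fix $T$ and $\alpha>0$ such that the event
$$\mathcal E=\{X_L(0)>a+1,\ X_L(TL)<a-1\}$$
has probability at least $\alpha$ for all large $L$.

Let $\delta\in(0,1)$. For large $L$, choose integers $0=t_0<\cdots<t_J=TL$ with gaps at most $\delta^{5/2}L$, and with $J\leq3T\delta^{-5/2}$. Each increment $s_L(X_L(t_i)-X_L(t_{i-1}))$ is the difference of the block spins of two slabs, and $Q_L$ contains $\lfloor\delta^{-5/2}\rfloor$ disjoint translates of these slabs. Each of the two block spins thus has variance at most $2\delta^{5/2}s_L^2$. By \ref{I:gauss},
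$$\proba\big[|X_L(t_i)-X_L(t_{i-1})|>\delta\big]\leq2\exp\big(-\delta^{-1/2}/16\big).$$
If $\mathcal E$ occurs and no increment exceeds $\delta$, then $|X_L(t_i)-a|\leq\delta$ for some $i\geq1$. We use a union bound and translation invariance, and let $L$ go to infinity:
$$\alpha\leq3T\delta^{-5/2}\left(\int_{a-\delta}^{a+\delta}p(x)\,dx+2\exp\big(-\delta^{-1/2}/16\big)\right).$$
If $p(a)=0$, then $p'(a)=0$, because $p$ is smooth and non-negative. The integral is then $O(\delta^3)$, and we get a contradiction as $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:twosided}
For every $K>0$, there exist $c_K>0$ and $L_K$, depending only on $K$ and $d$, such that
$$\frac{c_K}{s_L}\leq\proba[M_L=m]\leq\frac C{s_L}$$
for all $\beta\leq\beta_c$, all $L\geq L_K$ and all admissible $m$ with $|m|\leq Ks_L$. Moreover, for all $L$ and all admissible $m$ and $m'$,
$$\big|\proba[M_L=m]-\proba[M_L=m']\big|\leq C\,\frac{|m-m'|}{s_L^2}.$$
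\end{corollary}

\begin{proof}
The two upper bounds follow from \eqref{eq:decay} and the inversion formula \eqref{eq:inversion}. If the lower bound failed, there would be a sequence of triples $(L,\beta_L,m_L)$ with $L\to\infty$, $|m_L|\leq Ks_L$ and $s_L\,\proba[M_L=m_L]\to0$. Along a subsequence, $X_L$ converges in law and $m_L/s_L$ tends to some $x$. Theorem \ref{thm:llt} then gives $p(x)=0$, which contradicts Theorem \ref{thm:positive}.
\end{proof}

\subsection{The Gaussian case}
Let $\kappa_L=3-\av{X_L^4}$ be the opposite of the fourth cumulant of $X_L$, so that $0\leq\kappa_L\leq2$. This single number controls the Gaussian approximation of the point probabilities.

\begin{theorem}\label{thm:gauss}
For all $\beta\leq\beta_c$, all $L\geq1$ and all admissible $m$, we have with $x=m/s_L$:
$$\left|\frac{s_L}2\,\proba[M_L=m]-\frac{\E^{-x^2/2}}{\sqrt{2\pi}}\left(1-\frac{\kappa_L}{24}\,(x^4-6x^2+3)\right)\right|\leq C\,\kappa_L^{3/2}.$$
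\end{theorem}

\begin{proof}
Write $\kappa=\kappa_L$ and $\varphi_L(u)=\av{\E^{\I uX_L}}$. This is an even entire function of exponential type. Its zeros are real, by the Lee--Yang theorem \cite{LY52} and Hurwitz's theorem. As in \cite{New75}, we use the Hadamard factorisation
$$\varphi_L(u)=\prod_{j\geq1}\left(1-\frac{u^2}{z_j^2}\right),\qquad0<z_1\leq z_2\leq\cdots,\qquad\sum_jz_j^{-2}=\frac12,\qquad\sum_jz_j^{-4}=\frac\kappa{12}.$$
In particular, $\kappa>0$ and $z_1\geq(12/\kappa)^{1/4}$. We also have $z_1\leq\pi s_L/2$, because $|\varphi_L|$ is even and $\pi s_L$-periodic on $\R$. If $|u|\leq\kappa^{-1/4}$, then $u^2/z_1^2\leq\frac13$. Since $\sum_jz_j^{-6}\leq(\kappa/12)^{3/2}$, we obtain in this range
\begin{equation}\label{eq:zone}
\log\varphi_L(u)=-\frac{u^2}2-\frac{\kappa u^4}{24}-R(u),\qquad0\leq R(u)\leq\kappa^{3/2}u^6,
\end{equation}
and therefore
$$\left|\varphi_L(u)-\E^{-u^2/2}\left(1-\frac{\kappa u^4}{24}\right)\right|\leq\E^{-u^2/2}\,(\kappa^{3/2}u^6+\kappa^2u^8).$$
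By \eqref{eq:decay}, the integral of $|\varphi_L|$ over $\kappa^{-1/4}\leq|u|\leq\pi s_L/2$ is $O(\kappa^{3/2})$. The same is true of the integral of $\E^{-u^2/2}(1+u^4)$ over $|u|\geq\kappa^{-1/4}$. It remains to insert these estimates in \eqref{eq:inversion}.
\end{proof}

\begin{example}
Let $d\geq5$ and $\beta\leq\beta_c$. Aizenman's tree diagram bound \cite{Aiz82} reads
$$\kappa_L\leq\frac{2}{s_L^4}\sum_{z\in\Z^d}\Big(\sum_{x\in Q_L}G(x-z)\Big)^4.$$
By \ref{I:ir} and \eqref{eq:pointwise}, the inner sum is at most $C\chi_L(1+|z|/L)^{2-d}$. Hence $\kappa_L\leq C\chi_L^2/L^d\leq CL^{4-d}$.

Let now $d=4$ and $\beta=\beta_c$. Aizenman and Duminil-Copin showed that $\kappa_L\leq C(\log L)^{-c}$; see \cite[Proposition 1.4]{AD21} and its proof. At the critical point we thus have, uniformly in the admissible integers $m$,
$$\frac{s_L}{2}\,\proba[M_L=m]=\frac1{\sqrt{2\pi}}\exp\left(-\frac{m^2}{2s_L^2}\right)+\begin{cases}O((\log L)^{-c})&\text{if }d=4,\\O(L^{4-d})&\text{if }d\geq5.\end{cases}$$
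\end{example}

\begin{remark}
When $\kappa_L\to0$, the expansion \eqref{eq:zone} provides a zone of control in the sense of \cite{DMN19}. Taken alone, it gives the Gaussian approximation on windows of length much larger than $\kappa_L^{1/4}s_L$. In dimension four, the resulting gain over $s_L$ is a power of $\log L$. The passage from these windows to single values of $M_L$ comes from Theorem \ref{thm:main}.
\end{remark}

\end{document}
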